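\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Hb}{\mathbb H}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Vc}{\mathcal V}
\newcommand{\Mc}{\mathcal M}
\newcommand{\Dc}{\mathcal D}
\newcommand{\cc}{\mathbf c}
\newcommand{\eps}{\varepsilon}
\newcommand{\dr}{\operatorname{dr}}

\title[Multi-species stochastic NPNS equations]{Global well-posedness and optimal enhanced dissipation for the 2D multi-species Nernst-Planck-Navier-Stokes equations with transport noise}
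\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study the 2D Nernst-Planck-Navier-Stokes equations with transport noise for any number of ionic species, with arbitrary valences and diffusivities. We prove global well-posedness for all data of finite energy and entropy. For every bounded transport noise, we show that the optimal exponential decay rate of the solutions is the moment exponent of the linearized system, and we compute its limit for high-mode noise. It follows that one noise, chosen independently of the data, enforces any prescribed rate on all solutions, with no smallness assumption. The prefactor in the entropy decay estimate grows polynomially with the data, and an example shows that such growth is unavoidable in general.
\end{abstract}
\maketitle

MSC Subject Classifications: 35Q35, 35B40, 60H15, 76M35\\

Keywords: Nernst-Planck-Navier-Stokes equations, transport noise, entropy, global well-posedness, enhanced dissipation

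\section{Introduction}

\subsection{The Nernst-Planck-Navier-Stokes system}
Ions dissolved in a fluid diffuse, drift along the electric field that they create, and are carried by the flow. The field in turn exerts a force on the fluid. For $n$ species with concentrations $c_i\ge0$, valences $z_i\in\mathbb R$ and diffusivities $D_i>0$, this is expressed by the Nernst-Planck-Navier-Stokes (NPNS) system
\begin{equation}\label{det}
\begin{gathered}
\partial_tc_i+u\cdot\nabla c_i=D_i\Delta c_i+D_iz_i\nabla\cdot(c_i\nabla\Phi),\qquad -\Delta\Phi=\rho=\sum_iz_ic_i,\\
\partial_tu+u\cdot\nabla u+\nabla p=\nu\Delta u-\rho\nabla\Phi,\qquad\nabla\cdot u=0.
\end{gathered}
\end{equation}
In two dimensions, Constantin and Ignatova \cite{CI} proved global regularity for arbitrary valences and diffusivities. See \cite{Abdo} for recent results on exponential convergence to equilibrium, and \cite{AHL} for additive noise acting on the fluid. The basic tool in this theory is the free energy, which is the sum of the kinetic energy, the electrostatic energy and the entropy.

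\subsection{Transport noise and enhanced dissipation}
We add the Stratonovich noises $\sum_kb_k\cdot\nabla c_i\circ dW^k$ and $\sum_k\theta_k\cdot\nabla u\circ dW^k$ to \eqref{det} on the torus, where $b_k,\theta_k$ are divergence-free. Such noise does not conserve the electrostatic energy, so the free energy need not decrease.

This model was introduced by Lin, Liu and Wang \cite{LLW}, whose paper is the closest to ours. They proved global well-posedness for $L^2$ data when $n=2$, $z_1=-z_2=1$ and $D_1=D_2=D$, and left the general case open. For the same two species they proved that a suitable noise yields any prescribed decay rate. There the noise depends on a bound for the data, and the squared $L^2$ distance of the initial concentrations from their means must be below a fixed multiple of $\nu D$. Their proof follows Luo \cite{Luo}, who treated the 2D Navier-Stokes equations for data in a given ball. Enhanced dissipation by transport noise is also known for passive scalars \cite{CHV,FGL,GY,LTZ} and for reaction-diffusion systems with entropy dissipation \cite{AKT}.

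We settle the general case and remove both restrictions on the data in the decay result. We then determine the optimal rate, for every noise. Finally, we show that the resulting estimate cannot hold in general with a constant independent of the data.

The starting point is the entropy $\sum_iD_i^{-1}\int c_i\log c_i$. Incompressible transport does not change it, and with these weights the electric drift contributes exactly $-\|\rho\|_{L^2}^2$ to its derivative. Weights $D_i^{-1}$ are a known device in the deterministic theory, see for instance \cite{CIL}. Here they give pathwise bounds that are independent of the noise and of the velocity. For uniqueness we use an entropy-like distance, in the spirit of Gajewski \cite{Gaj}. The idea of waiting until the solution is small appears in \cite{LLW,Luo}, and the limiting eddy viscosity $\kappa/4$ was found in \cite{Luo}. Our estimates for high-mode noise use a Lyapunov functional instead of the mild formulation; compare the Fourier approach of \cite{LTZ}. The final example rests on the classical energy-enstrophy mechanism behind the inverse cascade (see \cite{SW} for a recent rigorous result), combined with a corrector of hypocoercive type \cite{Vil}.

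\subsection{Organization of the paper}
Section \ref{s2} fixes the notation and states the results. Section \ref{s3} proves global well-posedness (Theorem \ref{tA}). Section \ref{s4} establishes the optimal rate (Theorem \ref{tB}) and enhanced dissipation (Theorem \ref{tC}). Section \ref{s5} contains the large-data example (Theorem \ref{tD}). The appendix recalls a local existence theorem and proves a chain rule.

\section{Preliminaries and main results}\label{s2}

\subsection{Preliminaries}
We give $\T^2=\mathbb R^2/2\pi\Z^2$ its normalized measure. We write $\|\cdot\|_q$ for the $L^q$ norm, $\|\cdot\|=\|\cdot\|_2$, $\bar g=\int g$, and $L^q_{t,x}$ for $L^q((0,T)\times\T^2)$. Let $H$ be the space of divergence-free $L^2$ fields with zero mean, $V=H\cap H^1$, and $\Pi$ the Leray projection. Put $D_*=\min_iD_i$ and $d_*=\min\{\nu,D_*\}$. Constants $C$ depend only on $n,\nu,D_i,z_i$ unless we say otherwise.

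If $\bar g=0$, then $\|g\|\le\|\nabla g\|$, $\|g\|\le C\|\nabla g\|_1$, and
\begin{equation}\label{sob}
\|g\|_4^2\le C\|g\|\|\nabla g\|,\qquad\|\nabla\Delta^{-1}g\|_4\le C\|g\|_{4/3}\le C\|g\|_1^{1/2}\|g\|^{1/2}.
\end{equation}
If $g\ge0$ and $\bar g>0$, then $\|\nabla g\|_1\le2\bar g^{1/2}\|\nabla\sqrt g\|$. Together with $\log x\le x-1$, this gives
\begin{equation}\label{lsi}
0\le\int g\log\frac g{\bar g}\le\frac{\|g-\bar g\|^2}{\bar g}\le C\|\nabla\sqrt g\|^2.
\end{equation}

Let $W^k$ be independent real Brownian motions on a stochastic basis $(\Omega,\Fc,(\Fc_t),\mathbb P)$ with the usual conditions. The fields $b_k,\theta_k$ are always deterministic and divergence-free, with
\[
\sum_k\big(\|b_k\|_\infty^2+\|\theta_k\|_\infty^2\big)<\infty.
\]
The operators $\Lc_{b_k}g=b_k\cdot\nabla g$ and $\Lc_{\theta_k}u=\Pi(\theta_k\cdot\nabla u)$ are skew-symmetric. Their squares are defined by $\langle\Lc^2g,\phi\rangle=-\langle\Lc g,\Lc\phi\rangle$. Set
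\[
\cc_i=c_i-\bar c_i,\qquad v_i=u-D_iz_i\nabla\Phi,\qquad J_i=D_i\nabla c_i-c_iv_i.
\]
Since $\Pi(\rho\nabla\Phi)=-\Pi\nabla\cdot(\nabla\Phi\otimes\nabla\Phi)$, the It\^o form of the system is
\begin{equation}\label{sys}
\begin{aligned}
dc_i&=\Big(\nabla\cdot J_i+\frac12\sum_k\Lc_{b_k}^2c_i\Big)dt+\sum_k\Lc_{b_k}c_i\,dW^k,\qquad-\Delta\Phi=\rho=\sum_iz_i\cc_i,\\
du&=\Big(\nu\Delta u+\Pi\nabla\cdot(\nabla\Phi\otimes\nabla\Phi-u\otimes u)+\frac12\sum_k\Lc_{\theta_k}^2u\Big)dt+\sum_k\Lc_{\theta_k}u\,dW^k.
\end{aligned}
\end{equation}
The masses $\bar c_i$ are conserved. For neutral data, $\sum_iz_i\bar c_i=0$, this $\rho$ is the one in \eqref{det}, but we shall not need neutrality. Note that $\nabla\cdot v_i=D_iz_i\rho$.

\begin{definition}[Pathwise solution]\label{def}
A global pathwise solution is an adapted process $(u,c)$ such that, almost surely and for every $T$,
\[
u\in C([0,T];H)\cap L^2(0,T;V),\quad0\le c_i\in C([0,T];L^1),\quad\sqrt{c_i}\in L^2(0,T;H^1),
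\]
and \eqref{sys} holds, in time-integrated form, against smooth test functions.
\end{definition}

By \eqref{sob} and \eqref{lsi}, every such solution satisfies
\begin{equation}\label{int}
c_i\in L^2_{t,x},\qquad u,\nabla\Phi\in L^4_{t,x},\qquad\sqrt{c_i}\,v_i\in L^2_{t,x}.
\end{equation}
Hence all terms make sense, and It\^o's formula for $\|u\|^2$ applies \cite[Theorem 4.2.5]{LR}. The noise drops out of that formula by skew-symmetry. We write
\[
U=(u,\cc),\qquad M=\sum_i\bar c_i,\qquad\Ec=\sum_i\frac1{D_i}\int c_i\log\frac{c_i}{\bar c_i},\qquad\Hc=\|u\|^2+\Ec.
\]
A species of zero mass vanishes identically and is left out of $\Ec$.

\subsection{Main results}

\begin{theorem}[Global well-posedness]\label{tA}
Let $n$, $z_i\in\mathbb R$ and $D_i>0$ be arbitrary. Let $u_0\in H$ and $0\le c_i(0)\in L^1$ be $\Fc_0$-measurable, with $\Ec(0)<\infty$ almost surely. Then \eqref{sys} has a unique global pathwise solution. Almost surely,
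\begin{equation}\label{ent}
\Ec(t)+\int_s^t\Big(4\sum_i\|\nabla\sqrt{c_i}\|^2+\|\rho\|^2\Big)d\tau=\Ec(s),\qquad0\le s\le t,
\end{equation}
and $c_i\in C([h,T];L^2)\cap L^2(h,T;H^1)$ for $0<h<T$. If $c(0)\in L^2$, one may take $h=0$.
\end{theorem}

To describe the decay, fix deterministic masses $\bar c_i>0$. Put
\[
f_i=\frac{\cc_i}{\sqrt{D_i\bar c_i}},\qquad Y=(u,f),\qquad m_i=z_i\sqrt{D_i\bar c_i},\qquad\mathbf D=\operatorname{diag}(D_i).
\]
Then $\rho=m\cdot f$, and $Y$ takes values in the space $\Hb$ of elements of $H\times(L^2)^n$ with zero mean. Let $\Lc_k$ act as $\Lc_{\theta_k}$ on $u$ and as $\Lc_{b_k}$ on each $f_i$. The linearization of \eqref{sys} at $Y=0$ is
\begin{equation}\label{lin}
\begin{gathered}
dy=\Big(-\mathcal Ay+\frac12\sum_k\Lc_k^2y\Big)dt+\sum_k\Lc_ky\,dW^k,\\
\mathcal A(u,f)=\big(-\nu\Delta u,\,-\mathbf D\Delta f+(m\cdot f)m\big).
\end{gathered}
\end{equation}
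It is well posed by the variational theory \cite{LR}. Let $S_{s,t}\xi$ be its solution with value $\xi$ at time $s$. For $p\ge1$ define
\[
a_p(t)=\sup_{y\in\Hb,\ \|y\|\le1}\|S_{0,t}y\|_{L^p(\Omega;\Hb)},\qquad\Lambda_p=-\lim_{t\to\infty}\frac1t\log a_p(t).
\]
We check in Section \ref{s4} that the limit exists and that $\Lambda_p\ge d_*$.

\begin{theorem}[Optimal decay rate]\label{tB}
Fix any noise, any masses $\bar c_i>0$, and $p\ge1$. Consider deterministic data with these masses.
\begin{enumerate}
\item[(i)] For $0<\lambda<\Lambda_p$ there are $C,q$ such that every solution with $\Hc(0)<\infty$ satisfies, almost surely for all $t\ge0$,
\[
\Hc(t)^{1/2}\le\Xi\,e^{-\lambda t}\,\Hc(0)^{1/2},\qquad\|\Xi\|_{L^p(\Omega)}\le C(1+\Hc(0))^q.
\]
If $c(0)\in L^2$, then also
\[
\|U(t)\|\le\Xi'e^{-\lambda t}\|U(0)\|,\qquad\|\Xi'\|_{L^p(\Omega)}\le Ce^{C\Ec(0)}(1+\Hc(0))^q.
\]
\item[(ii)] For $\lambda>\Lambda_p$, there is no $L^2$ neighborhood of the equilibrium on which either decay estimate holds with a random constant bounded in $L^p(\Omega)$.
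\end{enumerate}
\end{theorem}

Next we take the noise of \cite{LLW,Luo}, written in a real basis. Split $\Z^2\setminus\{0\}=\Z_+^2\cup\Z_-^2$ with $\Z_-^2=-\Z_+^2$. Let $\sigma_k=\frac{k^\perp}{|k|}\cos(k\cdot x)$ on $\Z^2_+$ and $\sigma_k=\frac{k^\perp}{|k|}\sin(k\cdot x)$ on $\Z^2_-$. For $\kappa,\gamma>0$ and $N\in\mathbb N$, set
\begin{equation}\label{noise}
b_k=\theta_k=2\sqrt{2\kappa}\,\zeta_k\sigma_k,\qquad\zeta_k=Z_N^{-1}|k|^{-\gamma}\mathbf 1_{N\le|k|\le2N},
\end{equation}
where $Z_N$ is chosen so that $\sum_k\zeta_k^2=1$. Let $\mu\ge D_*$ be the least eigenvalue of $\mathbf D+m\otimes m$.

\begin{theorem}[Enhanced dissipation]\label{tC}
Fix $\gamma>0$ and $p\ge1$, and take the noise \eqref{noise}.
\begin{enumerate}
\item[(i)] For every $\kappa>0$, uniformly in the valences and the masses,
\[
\lim_{N\to\infty}\Lambda_p=\min\Big\{\nu+\frac\kappa4,\ \mu+\kappa\Big\}.
\]
In particular, given $\lambda>0$, the choice $\kappa=4\lambda$ with $N$ large is a single noise for which Theorem \ref{tB}(i) holds with rate $\lambda$ for all valences, all masses and all data.
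\item[(ii)] Given $L,\lambda>0$, if $\kappa$ is large and $N\ge N_0(\kappa)$, then for all $\Fc_0$-measurable data with $c_i(0)\ge0$ and $\|u_0\|+\sum_i\|c_i(0)\|\le L$,
\[
\|U(t)\|\le\Xi\,e^{-\lambda t}\|U(0)\|\quad\text{for all }t\ge0,\qquad\|\Xi\|_{L^p(\Omega)}\le2.
\]
\end{enumerate}
\end{theorem}

Part (ii) is \cite[Theorem 2.3]{LLW} for arbitrary species and without the smallness condition. Thus, when the noise may depend on $L$, no waiting time is needed even for large concentrations.

It is natural to ask whether Theorem \ref{tB}(i) holds with a constant independent of the data. It does not, even for constant concentrations.

\begin{theorem}[Growth of the prefactor]\label{tD}
Let $\nu=1<D_*$, and take the noise \eqref{noise} with $N=1$. If $\gamma$ is large and then $\kappa$ is small, there is $\lambda_0\in(1,\Lambda_2)$ with the following property. If the $c_i(0)$ are positive constants, and $u_0\in H$ is deterministic with $-\Delta u_0=u_0$ and $\|u_0\|=A\ge10$, then
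\begin{equation}\label{slow}
\E\|u(t)\|^2\ge A^2e^{-2\lambda_0t}-5A,\qquad t\ge0.
\end{equation}
Hence, for $\lambda_0<\lambda<\Lambda_2$, any $\Xi$ such that $\|u(t)\|\le\Xi e^{-\lambda t}\|u_0\|$ for all $t$ satisfies
\[
\E\,\Xi^2\ge\tfrac12(A/10)^{\lambda/\lambda_0-1}.
\]
\end{theorem}

\begin{remark}
Optimality refers to random constants with a $p$-th moment, as in \cite{LLW,Luo}. We do not identify the almost sure Lyapunov exponent. Also, Theorem \ref{tD} concerns a weak noise and rates near the optimal one. We do not know whether some other noise gives an arbitrarily large rate with a constant that is uniform over all data.
\end{remark}

\section{Non-negativity and global well-posedness}\label{s3}

\subsection{Square integrable data}

\begin{proposition}\label{pL2}
Let $u_0\in H$ and $0\le c_i(0)\in L^2$ be $\Fc_0$-measurable. Then there is a global pathwise solution with $c_i\in C([0,T];L^2)\cap L^2(0,T;H^1)$ for all $T$. It satisfies \eqref{ent} and
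\begin{align}
\frac d{dt}\|u\|^2+\nu\|\nabla u\|^2&\le CM^2\|\rho\|^2,\label{du}\\
\frac d{dt}\|\cc\|^2+D_*\|\nabla c\|^2&\le C\|\rho\|^2\big(\|\cc\|^2+M^2\big).\label{dc}
\end{align}
\end{proposition}

\begin{proof}
\emph{Step 1: Local existence.} Apply Theorem \ref{AV} with $X_0=H\times(L^2)^n$ and $X_1=V\times(H^1)^n$. Coercivity holds because the It\^o corrector cancels $\frac12\sum_k\|\Lc_k\cdot\|^2$. Each nonlinear term is the divergence of a product of two factors controlled in $L^4$ by the $H^{1/2}$ norm of $(u,c)$. We obtain a maximal solution on $[0,\sigma)$. On compact subintervals, $c_i,v_i\in L^4_{t,x}$, so $J_i\in L^2_{t,x}$ and Lemma \ref{chain}(a) applies.

\emph{Step 2: Non-negativity.} Let $\chi\ge0$ be continuous, supported in $[-1,0]$, with integral one. Let $G$ vanish on $[0,\infty)$ and satisfy $G''(y)=\eps^{-1}\chi(y/\eps)$. Then $|G(y)-y^-|\le\eps$, and
\[
-G''(c_i)\nabla c_i\cdot J_i\le\frac{G''(c_i)c_i^2}{4D_i}|v_i|^2\le C\eps|v_i|^2.
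\]
Lemma \ref{chain} and the limit $\eps\to0$ give $\int c_i^-(t)=0$.

\emph{Step 3: Entropy.} Take $G(y)=(y+\eps)\log(y+\eps)$ for $y\ge0$, extended to $\mathbb R$ with bounded second derivative. Then
\[
\int G(c_i(t))-\int G(c_i(s))+D_i\int_s^t\!\!\int\frac{|\nabla c_i|^2}{c_i+\eps}=\int_s^t\!\!\int\frac{c_i}{c_i+\eps}\nabla c_i\cdot v_i.
\]
Since $\nabla c_i=0$ a.e.\ on $\{c_i=0\}$, the right side tends to
\[
\int_s^t\!\!\int\nabla c_i\cdot v_i=-D_iz_i\int_s^t\!\!\int c_i\rho
\]
as $\eps\to0$. By monotone convergence, $\sqrt{c_i}\in L^2(s,t;H^1)$ and the dissipation term tends to $4D_i\int_s^t\|\nabla\sqrt{c_i}\|^2$. Divide by $D_i$ and sum over $i$. As $\sum_iz_i\int c_i\rho=\|\rho\|^2$, we get \eqref{ent}.

\emph{Step 4: Global bounds.} It\^o's formula gives
\[
\frac d{dt}\|u\|^2+2\nu\|\nabla u\|^2=-2\langle\nabla\Phi\otimes\nabla\Phi,\nabla u\rangle\le\nu\|\nabla u\|^2+\nu^{-1}\|\nabla\Phi\|_4^4.
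\]
This yields \eqref{du}, by \eqref{sob} and $\|\rho\|_1\le CM$. Lemma \ref{chain} with $G(y)=y^2$ gives
\begin{align*}
\frac d{dt}\|\cc_i\|^2+2D_i\|\nabla c_i\|^2&=-D_iz_i\int\rho\,(\cc_i^2+2\bar c_i\cc_i)\\
&\le C\|\rho\|\big(\|\cc_i\|+\bar c_i\big)\|\nabla c_i\|,
\end{align*}
which yields \eqref{dc}. By \eqref{ent}, $\int_s^t\|\rho\|^2\le\Ec(s)$. Therefore Gronwall's inequality gives
\begin{align}
\|u(t)\|^2+\nu\int_s^t\|\nabla u\|^2&\le\|u(s)\|^2+CM^2\Ec(s),\label{iu}\\
\|\cc(t)\|^2+D_*\int_s^t\|\nabla c\|^2&\le e^{C\Ec(s)}\big(\|\cc(s)\|^2+CM^2\Ec(s)\big).\label{ic}
\end{align}
The blow-up criterion in Theorem \ref{AV} now shows that $\sigma=\infty$.
\end{proof}

These solutions also obey bounds that involve only the entropy. By \eqref{lsi} and \eqref{ent},
\begin{equation}\label{L2L2}
\int_s^\infty\|\cc\|^2\le CM\Ec(s).
\end{equation}
So for $h>0$ there is $s'\in[s,s+h]$ with $\|\cc(s')\|^2\le CM\Ec(s)/h$. Starting \eqref{ic} at $s'$, we find for $t\ge s+h$ that
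\begin{equation}\label{smooth}
\|\cc(t)\|^2+D_*\int_{s+h}^t\|\nabla c\|^2\le C\Big(\frac Mh+M^2\Big)\Ec(s)\,e^{C\Ec(s)}.
\end{equation}

\subsection{Pathwise uniqueness}

\begin{proposition}\label{pstab}
Let $(u,c)$ and $(\tilde u,\tilde c)$ be global pathwise solutions. With $0/0=0$, put
\[
w=u-\tilde u,\qquad\Sigma=\sum_i(c_i+\tilde c_i),\qquad\Dc=\|w\|^2+\sum_i\int\frac{(c_i-\tilde c_i)^2}{c_i+\tilde c_i}.
\]
Then, almost surely for all $t$,
\[
\Dc(t)+\frac\nu2\int_0^t\|\nabla w\|^2\le\Dc(0)\exp\Big(C\int_0^t\big(\|\nabla u\|^2+(1+\bar\Sigma)\|\Sigma\|^2\big)\Big).
\]
The exponent is finite by \eqref{int}. In particular, pathwise uniqueness holds.
\end{proposition}

\begin{proof}
Fix $i$ and drop it from the notation. By \eqref{int}, Lemma \ref{chain}(b) applies to $(c,\tilde c)$ with $G(y,\tilde y)=(y-\tilde y)^2/(y+\tilde y+\eps)$. Put $\varsigma=c+\tilde c+\eps$ and $r=(c-\tilde c)/\varsigma$. The two partial derivatives of $G$ at $(c,\tilde c)$ are $2r-r^2$ and $-2r-r^2$. Hence
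\[
\frac d{dt}\int G(c,\tilde c)=-2\int\nabla r\cdot\big[(1-r)J-(1+r)\tilde J\big].
\]
The bracket equals $D\varsigma\nabla r-R$, where
\[
R=\frac{2c\tilde c}\varsigma(v-\tilde v)+\frac\eps\varsigma(cv-\tilde c\tilde v),\qquad\frac{|R|^2}\varsigma\le\frac{c+\tilde c}2|v-\tilde v|^2+2\eps(|v|+|\tilde v|)^2.
\]
By Young's inequality, the derivative is at most $(2D)^{-1}\int|R|^2/\varsigma$. Integrate in time, let $\eps\to0$, and restore the index:
\begin{equation}\label{st1}
\int\frac{(c_i-\tilde c_i)^2}{c_i+\tilde c_i}\bigg|_0^t\le C\int_0^t\|\Sigma\|\,\|v_i-\tilde v_i\|_4^2.
\end{equation}

H\"older's inequality gives $\|c_i-\tilde c_i\|_{4/3}^2\le\|\Sigma\|\Dc$. By \eqref{sob},
\[
\|\nabla(\Phi-\tilde\Phi)\|_4^2\le C\|\Sigma\|\Dc,\qquad\|\nabla\Phi\|_4^2+\|\nabla\tilde\Phi\|_4^2\le C\bar\Sigma\|\Sigma\|.
\]
Thus the integrand on the right of \eqref{st1} is at most $C\|\Sigma\|\|w\|\|\nabla w\|+C\|\Sigma\|^2\Dc$. For the velocity,
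\begin{align*}
\frac d{dt}\|w\|^2+2\nu\|\nabla w\|^2&\le2\|\nabla u\|\|w\|_4^2+C\big(\|\nabla\Phi\|_4+\|\nabla\tilde\Phi\|_4\big)\|\nabla(\Phi-\tilde\Phi)\|_4\|\nabla w\|\\
&\le\nu\|\nabla w\|^2+C\big(\|\nabla u\|^2+\bar\Sigma\|\Sigma\|^2\big)\Dc.
\end{align*}
Add these estimates and apply Young's and Gronwall's inequalities.
\end{proof}

\subsection{Data of finite entropy}

\begin{proof}[Proof of Theorem \ref{tA}]
Uniqueness and the case $c(0)\in L^2$ are proved above. In general, let $(u^\ell,c^\ell)$ be the solution with data $(u_0,e^{\Delta/\ell}c(0))$. The masses are unchanged, and $\Ec^\ell(0)\le\Ec(0)$ by Jensen's inequality.

Apply Proposition \ref{pstab} to the solutions with indices $\ell$ and $\ell'$. By \eqref{iu} and \eqref{L2L2}, the exponent is bounded on $[0,T]$, uniformly in $\ell,\ell'$. Moreover,
\[
\Dc(0)\le\sum_i\|c_i^\ell(0)-c_i^{\ell'}(0)\|_1\to0,\qquad\|c_i^\ell-c_i^{\ell'}\|_1^2\le2M\Dc.
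\]
So, almost surely, $u^\ell\to u$ in $C([0,T];H)\cap L^2(0,T;V)$ and $c^\ell\to c$ in $C([0,T];L^1)$. The limit is adapted.

The functions $\sqrt{c_i^\ell}$ converge in $L^2_{t,x}$, and are bounded in $L^2(0,T;H^1)$ by \eqref{ent}. Hence $\sqrt{c_i}\in L^2(0,T;H^1)$, and $\nabla c_i^\ell=2\sqrt{c_i^\ell}\,\nabla\sqrt{c_i^\ell}$ converges weakly in $L^1_{t,x}$ to $\nabla c_i$. Interpolation with \eqref{L2L2} gives $c^\ell\to c$ in $L^4(0,T;L^{4/3})$. By \eqref{sob}, $u^\ell$ and $\nabla\Phi^\ell$ converge in $L^4_{t,x}$. Thus all drift terms pass to the limit. The stochastic integrands $-\langle c_i^\ell,\Lc_{b_k}\phi\rangle$ and $-\langle u^\ell,\Lc_{\theta_k}\varphi\rangle$ converge almost surely in $L^2(0,T;\ell^2)$, so the stochastic integrals converge in probability. Therefore $(u,c)$ is a solution.

By \eqref{smooth} and lower semicontinuity, $c(h)\in L^2$ for $h>0$. By uniqueness, after time $h$ the solution coincides with the one that Proposition \ref{pL2} provides from $(u(h),c(h))$. This gives the stated regularity, and \eqref{ent} for $s>0$. Finally, lower semicontinuity of the entropy in $L^1$ gives $\Ec(h)\le\Ec(0)\le\liminf_{h'\to0}\Ec(h')$. So $\Ec$ is continuous at $0$, and \eqref{ent} holds for $s=0$.
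\end{proof}

The last paragraph also shows that \eqref{du}, \eqref{dc}, \eqref{iu} and \eqref{smooth} hold for all these solutions.

\section{Enhanced dissipation}\label{s4}

\subsection{Exponential stability and the optimal rate}
In this subsection the masses are fixed and constants may depend on them. The norms $\|U\|$ and $\|Y\|$ are then equivalent, and $\Hc\le\|Y\|^2$ by \eqref{lsi}.

Solutions of \eqref{lin} satisfy, pathwise,
\begin{equation}\label{linen}
\frac d{dt}\|y\|^2=-2\langle\mathcal Ay,y\rangle\le-2d_*\|\nabla y\|^2.
\end{equation}
For deterministic $y$, the variable $S_{s,s+t}y$ is independent of $\Fc_s$ and has the law of $S_{0,t}y$. It follows that for $\Fc_s$-measurable $\xi$,
\begin{equation}\label{markov}
\|S_{s,s+t}\xi\|_{L^p(\Omega;\Hb)}\le a_p(t)\|\xi\|_{L^p(\Omega;\Hb)}.
\end{equation}
Indeed, this is clear for simple $\xi$, and extends by density using \eqref{linen}. Hence $a_p$ is submultiplicative and $a_p(t)\le e^{-d_*t}$. So $\Lambda_p$ exists and is at least $d_*$.

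\begin{proposition}\label{pdec}
There are $\omega,C>0$ such that every solution satisfies, almost surely,
\begin{gather}
\Hc(t)\le Ce^{-\omega t}\Hc(0),\qquad\|Y(t+1)\|^2\le C\Hc(t)e^{C\Ec(t)},\label{d1}\\
\sup_{t\ge s}\|Y(t)\|^2+\int_s^\infty\|\nabla Y\|^2\le Ce^{C\Ec(s)}\|Y(s)\|^2.\label{d2}
\end{gather}
Moreover, there is $C_1\ge1$ such that if $\|Y(s)\|\le1$, then for $t\ge s$,
\begin{equation}\label{d3}
\|Y(t)\|\le C_1\|Y(s)\|,\qquad\|Y(t)-S_{s,t}Y(s)\|\le C_1\|Y(s)\|^2.
\end{equation}
\end{proposition}

\begin{proof}
For $C_0\ge1$ large, \eqref{ent}, \eqref{du} and \eqref{lsi} give
\[
\frac d{dt}\big(\|u\|^2+C_0\Ec\big)\le-\nu\|u\|^2-4C_0\sum_i\|\nabla\sqrt{c_i}\|^2\le-\omega\big(\|u\|^2+C_0\Ec\big).
\]
This proves the first bound in \eqref{d1}. The second follows from \eqref{iu} and \eqref{smooth}. Next, \eqref{d2} follows from \eqref{iu}, \eqref{ic} and $\Ec\le\|Y\|^2$, and it implies the first bound in \eqref{d3}.

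Since $\nabla\cdot(c_iv_i)=\nabla\cdot(\cc_iv_i)+D_iz_i\bar c_i\rho$, the process $Y$ solves \eqref{lin} with the additional drift
\[
\big(\Pi\nabla\cdot(\nabla\Phi\otimes\nabla\Phi-u\otimes u),\ (-\nabla\cdot(f_iv_i))_i\big).
\]
The fluxes here have $L^2$ norm at most $C\|Y\|_4^2\le C\|Y\|\|\nabla Y\|$. Hence $e(t)=Y(t)-S_{s,t}Y(s)$ satisfies
\[
\frac d{dt}\|e\|^2+2d_*\|\nabla e\|^2\le C\|Y\|\|\nabla Y\|\|\nabla e\|.
\]
So $\|e(t)\|^2\le C\int_s^t\|Y\|^2\|\nabla Y\|^2\le C\|Y(s)\|^4$ by \eqref{d2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tB}]
(i) Fix $\lambda<\lambda'<\Lambda_p$. Choose $T$ with $a_p(T)\le\frac12e^{-\lambda'T}$, and set $\eta=\frac12C_1^{-2}e^{-\lambda'T}$. By \eqref{d1} there is a deterministic time $T_0\le C\log(2+\Hc(0))$ such that
\[
\|Y(T_0)\|\le\min\{\eta,\ C\Hc(0)^{1/2}\}\quad\text{almost surely}.
\]
Let $t_j=T_0+jT$. By \eqref{d3}, $\|Y(t_j)\|\le C_1\eta\le1$ for all $j\ge0$. Then \eqref{markov} and \eqref{d3} give
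\[
\|Y(t_{j+1})\|_{L^p(\Omega;\Hb)}\le\big(a_p(T)+C_1^2\eta\big)\|Y(t_j)\|_{L^p(\Omega;\Hb)}\le e^{-\lambda'T}\|Y(t_j)\|_{L^p(\Omega;\Hb)}.
\]
Using \eqref{d3} on each interval $[t_j,t_{j+1}]$, we obtain
\begin{align*}
\Big\|\sup_{t\ge T_0}e^{\lambda t}\|Y(t)\|\Big\|_{L^p(\Omega)}&\le C\sum_{j\ge0}e^{\lambda t_{j+1}-\lambda'jT}\Hc(0)^{1/2}\\
&\le Ce^{\lambda T_0}\Hc(0)^{1/2}.
\end{align*}
For $t\le T_0$ we use $\Hc(t)\le C\Hc(0)$ for the first estimate, and \eqref{d2} for the second. Since $\Hc\le\|Y\|^2$ and $e^{\lambda T_0}\le(2+\Hc(0))^{C\lambda}$, both estimates follow.

(ii) Suppose that one of the estimates holds with rate $\lambda$ near the equilibrium, with a random constant bounded in $L^p(\Omega)$. In either case, \eqref{d1} shows that for all small data,
\[
\|Y(t+1)\|_{L^p(\Omega;\Hb)}\le Ce^{-\lambda t}\|Y(0)\|.
\]
Take $Y(0)=\eps y$ with $y\in\Hb\cap L^\infty$. For small $\eps$ the concentrations are positive. By \eqref{d3}, $\eps^{-1}Y(t)\to S_{0,t}y$ uniformly as $\eps\to0$. Such $y$ are dense in $\Hb$, so $a_p(t+1)\le Ce^{-\lambda t}$. Thus $\lambda\le\Lambda_p$.
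\end{proof}

\subsection{High-mode noise}
From now on the noise is \eqref{noise}. For $j,l\in\Z^2\setminus\{0\}$ put
\begin{equation}\label{rates}
r(j,l)=4\kappa\zeta_l^2\,\frac{(l^\perp\cdot j)^2}{|l|^2}\cos^2\angle(j,j+l),\qquad s(j)=\frac12\sum_lr(j,l),
\end{equation}
with $r(j,-j)=0$. Let $P$ be the projection onto the Fourier modes $0<|j|\le K$.

\begin{lemma}\label{lnoise}
\begin{enumerate}
\item[(a)] We have $\frac12\sum_k\Lc_{b_k}^2=\kappa\Delta$. The operator $\frac12\sum_k\Lc_{\theta_k}^2$ is the Fourier multiplier $-s(j)$, and for $v\in V$,
\[
\sum_k\big|\widehat{\Lc_{\theta_k}v}(j')\big|^2=\sum_{j+l=j'}r(j,l)|\hat v(j)|^2.
\]
\item[(b)] For fixed $j$, the ratio $s(j)/\kappa$ tends to $|j|^2/4$ as $N\to\infty$.
\item[(c)] For $y\in\Hb\cap H^1$, we have $\sum_k\|P\Lc_ky\|^2\le\delta\|y\|^2$, where $\delta=C_{K,n,\gamma}\,\kappa N^{-2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
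(a) Radial symmetry gives $\sum_l\zeta_l^2\,l^\perp\otimes l^\perp/|l|^2=\frac12I$. Hence $\frac12\sum_kb_k\otimes b_k=\kappa I$, which is the first claim. In a sesquilinear expression, the pair $\cos(l\cdot x),\sin(l\cdot x)$ may be replaced by the pair $2^{-1/2}e^{\pm il\cdot x}$. With $a_j=j^\perp/|j|$, and $j+l\ne0$,
\[
\Pi\big(e^{il\cdot x}a_l\cdot\nabla(a_je^{ij\cdot x})\big)=i(a_l\cdot j)(a_j\cdot a_{j+l})\,a_{j+l}\,e^{i(j+l)\cdot x}.
\]
This gives the last claim. Summing over $j'$ and polarizing gives the multiplier.

(b) Let $\vartheta_l=\angle(j,l)$. Then
\[
s(j)=2\kappa|j|^2\sum_l\zeta_l^2\sin^2\vartheta_l\big(\cos^2\vartheta_l+O(|j|/N)\big).
\]
By Riemann sums, the last sum tends to the angular mean of $\sin^2\cos^2$, which is $1/8$.

(c) The fields $\sqrt2\sigma_k$ are orthonormal, and $\max_k\zeta_k\le C_\gamma/N$. For $\phi\in P\Hb$, integration by parts and Bessel's inequality give
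\[
\sum_k\langle\Lc_ky,\phi\rangle^2=\sum_k\Big\langle b_k,\sum_ay_a\nabla\phi_a\Big\rangle^2\le C_\gamma\kappa N^{-2}\|\nabla\phi\|_\infty^2\|y\|^2,
\]
where $a$ runs over the scalar components. Sum over an orthonormal basis of $P\Hb$.
\end{proof}

For an It\^o process $X$, we write $\dr X$ for the density of its finite variation part.

\begin{lemma}\label{lsuper}
Let $p\ge2$. Let $\Vc\ge0$ be an It\^o process with $\dr\Vc\le-2\alpha\Vc$ and $d[\Vc]\le4\beta\Vc^2dt$. Then for all $t\ge0$,
\[
\Vc_t^{1/2}\le\Xi\,e^{-(\alpha-p\beta)t}\Vc_0^{1/2},\qquad\E\,\Xi^p\le2.
\]
\end{lemma}

\begin{proof}
By It\^o's formula, $Q_t=e^{2p(\alpha-p\beta)t}\Vc_t^p$ is a non-negative local supermartingale. The maximal inequality, conditioned on $\Fc_0$, gives $\mathbb P(\sup_tQ_t>xQ_0)\le1/x$. Put $\Xi=\sup_t(Q_t/Q_0)^{1/(2p)}$, and $\Xi=1$ if $Q_0=0$. Then $\E\,\Xi^p\le1+\int_1^\infty x^{-2}dx=2$.
\end{proof}

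\begin{proof}[Proof of Theorem \ref{tC}]
(i) Write $\Lambda=\min\{\nu+\kappa/4,\mu+\kappa\}$, so that $d_*\le\Lambda\le\nu+\kappa/4$. By Lemma \ref{lnoise}(a), the symmetric operator $\mathcal B=\mathcal A-\frac12\sum_k\Lc_k^2$ is a Fourier multiplier. Its symbol is $\nu|j|^2+s(j)$ on the velocity, and $(\mathbf D+\kappa)|j|^2+m\otimes m$ on the concentrations.

If $\mathcal By=\beta y$, then $\E\langle S_{0,t}y,y\rangle=e^{-\beta t}\|y\|^2$, so $\Lambda_p\le\beta$. Taking $j=(1,0)$ gives
\[
\Lambda_p\le\min\{\nu+s((1,0)),\ \mu+\kappa\}.
\]
By Lemma \ref{lnoise}(b), this is the required upper bound.

For the lower bound we may assume $p\ge2$. Fix $0<\eps<d_*$, and fix $K$ with $d_*K^2\ge\nu+\kappa/4$. For $N$ large, independently of $m$, we have $\mathcal B\ge\Lambda-\eps$ on $P\Hb$. For a solution of \eqref{lin}, set
\[
\Vc=\|Py\|^2+\eps\|y\|^2.
\]
It\^o's formula, \eqref{linen} and Lemma \ref{lnoise}(c) give
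\begin{align*}
\dr\Vc&\le-2(\Lambda-\eps)\|Py\|^2+\delta\|y\|^2-2\eps\Lambda\|(1-P)y\|^2\le-2\Big(\frac{\Lambda-\eps}{1+\eps}-\frac\delta\eps\Big)\Vc,\\
\frac d{dt}[\Vc]&=4\sum_k\langle P\Lc_ky,Py\rangle^2\le\frac{4\delta}\eps\Vc^2.
\end{align*}
Since $\Vc$ is equivalent to $\|y\|^2$, Lemma \ref{lsuper} yields
\[
\Lambda_p\ge\frac{\Lambda-\eps}{1+\eps}-\frac{(p+1)\delta}\eps.
\]
Let $N\to\infty$ and then $\eps\to0$. None of these choices depends on the valences or the masses. The last assertion of (i) follows because $\Lambda\ge\lambda+d_*$ when $\kappa=4\lambda$.

(ii) Again assume $p\ge2$. By Jensen's inequality,
\[
\int c_i\log\frac{c_i}{\bar c_i}\le2\bar c_i\log\frac{\|c_i\|}{\bar c_i}\le\|c_i\|.
\]
So $M+\Ec(0)\le CL$. By \eqref{iu} and \eqref{ic}, $\|u(t)\|+\|c(t)\|$ is bounded by a constant that depends on $L$ but not on the noise. Then \eqref{du} and \eqref{dc} give
\[
\frac d{dt}\|U\|^2\le-d_*\|\nabla U\|^2+R_1\|U\|^2,\qquad R_1=R_1(L).
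\]
Fix $K$ with $d_*K^2\ge R_1+2+2(\lambda+1)$. The fluxes $c_iv_i$ and $\nabla\Phi\otimes\nabla\Phi-u\otimes u$ have $L^1$ norm at most $C_L\|U\|$. So the nonlinear drift in \eqref{sys}, projected by $P$, has norm at most $R_2\|U\|$, where $R_2=R_2(L,K)$.

Take $\kappa$ with $\kappa/4\ge R_2^2+R_1+2+4(\lambda+1)$. Then take $N$ so large that $\delta\le1/p$ and $s(j)\ge\kappa/8$ for $0<|j|\le K$. It\^o's formula gives
\[
\dr\|PU\|^2\le-\frac\kappa4\|PU\|^2+2R_2\|U\|\|PU\|+\delta\|U\|^2.
\]
Hence $\Vc=\|PU\|^2+\|U\|^2$ satisfies
\[
\dr\Vc\le-\Big(\frac\kappa4-R_2^2\Big)\|PU\|^2-d_*K^2\|(1-P)U\|^2+(R_1+2)\|U\|^2\le-2(\lambda+1)\Vc,
\]
and $d[\Vc]\le4\delta\Vc^2dt$. Apply Lemma \ref{lsuper}. Since $\|U\|^2\le\Vc\le2\|U\|^2$, the resulting constant has $L^p$ norm at most $2^{1/2+1/p}\le2$.
\end{proof}

\section{Slower decay of large solutions}\label{s5}

This section proves Theorem \ref{tD}. The noise moves energy from the shell $|j|^2=1$ mainly to the shell $|j|^2=2$, where it is dissipated faster. For a large solution, the nonlinearity carries the excess enstrophy on to higher shells and returns part of that energy to the first shell.

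Here $\nu=1$, $N=1$ and $\kappa\le1$. Constants are independent of $\gamma$, $\kappa$ and $A$. The concentrations stay constant, so $u$ solves the stochastic Navier-Stokes equations. Let $u_1$ and $u_2$ be the projections of $u$ onto the shells $|j|^2=1$ and $|j|^2=2$. For $|j|=1$, define $\varrho$ and $\varrho'$ by
\[
\kappa\varrho=\sum_lr(j,l),\qquad\kappa\varrho'=\sum_lr(j,l)\big(|j+l|^2-1\big).
\]
They depend only on $\gamma$. As $\gamma\to\infty$, $\zeta_l^2\to\frac14\mathbf 1_{|l|=1}$, and \eqref{rates} shows that $\varrho,\varrho'\to1$.

\begin{proof}[Proof of Theorem \ref{tD}]
\emph{Step 1: The linear rate.} Let $v$ be the velocity component of a solution of \eqref{lin}, and let $v_1$ be its part in the first shell. We have $r(j,l)=0$ when $|j|=|j+l|=1$. So Lemma \ref{lnoise}(a) gives, with an absolute constant $C_0>0$,
\begin{align*}
\frac d{dt}\E\|v_1\|^2&\le-(2+\varrho\kappa)\E\|v_1\|^2+C_0\kappa\,\E\|v-v_1\|^2,\\
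\frac d{dt}\|v\|^2&\le-2\|v_1\|^2-4\|v-v_1\|^2.
\end{align*}
Add $C_0\kappa$ times the expectation of the second line to the first. The ionic component of \eqref{lin} is decoupled, and its norm decays at rate at least $D_*$. We conclude that
\begin{equation}\label{linrate}
2\Lambda_2\ge\min\Big\{2+\frac{\varrho\kappa}{1+C_0\kappa},\ 3,\ 2D_*\Big\}.
\end{equation}

\emph{Step 2: Energy and enstrophy.} Put
\begin{gather*}
E=\|u\|^2,\qquad Z=\|\nabla u\|^2-\|u\|^2,\qquad X=\frac{Z^2}{1+E},\\
R=\sum_j(|j|^2-1)(|j|^2-2)|\hat u(j)|^2.
\end{gather*}
Then
\begin{equation}\label{shell}
\|u-u_1\|^2\le Z\le\|u_2\|^2+R,\qquad\|u-u_1-u_2\|^2\le R.
\end{equation}
Also $\dot E=-2(E+Z)$, so $E\le A^2$.

Since $\langle u\cdot\nabla u,\Delta u\rangle=0$, It\^o's formula and Lemma \ref{lnoise}(a) give
\begin{gather*}
d\|\nabla u\|^2=\big(-2\|\Delta u\|^2+I\big)dt+d\Mc,\\
I=\sum_{j,l}r(j,l)\big(2j\cdot l+|l|^2\big)|\hat u(j)|^2,\qquad d\Mc=2\sum_k\langle\theta_k\cdot\nabla u,-\Delta u\rangle dW^k.
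\end{gather*}
For $|l|\le2$ we have $\sin^2\angle(j,j+l)\le C|j|^{-2}$. Thus $r(j,l)\le C\kappa|j|^2$ and $|r(j,l)-r(j,-l)|\le C\kappa$. Separating the first shell, we get
\begin{equation}\label{Ibound}
I\le\varrho'\kappa E+C\kappa Z.
\end{equation}

The regularity needed for this computation follows from Theorem \ref{AV} with $X_0=V$ and $X_1=H^2\cap H$. Indeed, \eqref{Ibound} gives coercivity, and $H^{3/2}\subset W^{1,4}$ controls the nonlinearity. There is no blow-up, because $e^{-Ct}\|\nabla u\|^2+2\int_0^te^{-C\tau}\|\Delta u\|^2d\tau$ is a non-negative local supermartingale. By uniqueness, this solution is $u$.

The quadratic form
\[
\langle\theta_k\cdot\nabla u,-\Delta u\rangle=\sum_a\langle\partial_a\theta_k\cdot\nabla u,\partial_au\rangle
\]
has norm at most $C\sqrt\kappa$ on $V$, and it vanishes at $u_1$. As $\|\nabla(u-u_1)\|^2\le2Z$, it follows that $d[\Mc]\le C\kappa Z(E+Z)dt$. Moreover, $\|\Delta u\|^2-\|\nabla u\|^2=2Z+R$, so
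\begin{equation}\label{dZ}
\dr Z\le-4Z-2R+\varrho'\kappa E+C\kappa Z.
\end{equation}
The inequality $\|\nabla u\|^4\le\|u\|^2\|\Delta u\|^2$ reads $Z(E+Z)\le E(2Z+R)$. Hence
\begin{equation}\label{dX}
\begin{aligned}
\dr X&\le-\frac{4Z(2Z+R)}{1+E}+\frac{2Z^2(E+Z)}{(1+E)^2}+C\kappa\frac{Z(E+Z)}{1+E}\\
&\le-4X+C\kappa(Z+X).
\end{aligned}
\end{equation}

\emph{Step 3: A corrector.} Let $B(u)=-\Pi(u\cdot\nabla u)$, and let $G=G(u)$ be the projection of $B(u_1+u_2)$ onto the shell $|j|^2=5$. A field supported on one shell is a steady Euler flow, so $B(u_1)=B(u_2)=0$. Thus $G$ is bilinear in $(u_1,u_2)$.

If $u_a=\nabla^\perp\phi_a$, the curl of $B(u_1+u_2)$ is $\pm\nabla^\perp\phi_1\cdot\nabla\phi_2$. Each $j$ with $|j|^2=5$ is uniquely a sum $j'+j''$ with $|j'|^2=1$ and $|j''|^2=2$, and then $|j'^\perp\cdot j''|=1$. Conversely, for each $j',j''$ in these two shells, exactly one of $j'\pm j''$ has squared length $5$. Therefore $5\|G\|^2=\frac12\|\phi_1\|^2\|\phi_2\|^2$, that is,
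\begin{equation}\label{G}
\|G\|^2=\tfrac1{20}\|u_1\|^2\|u_2\|^2.
\end{equation}

Let $P$ now project onto $|j|^2\le5$. Then $\|P(B(u)-B(u'))\|\le C(\|u\|+\|u'\|)\|u-u'\|$. Taking $u'=u_1$ and $u'=u_1+u_2$, and using \eqref{shell}, we get
\[
\|PB(u)\|\le C(EZ)^{1/2},\qquad\|P(B(u)-B(u_1+u_2))\|\le C(ER)^{1/2}.
\]
The quantity $\langle G,u\rangle$ is a cubic form in $Pu$. The viscous and noise terms contribute $O(E^{3/2})$ to its drift. Also $\|G\|\le C(EZ)^{1/2}$, and the part of $u$ in the shell $|j|^2=5$ has norm at most $R^{1/2}$. So
\begin{align*}
\dr\langle G,u\rangle&=\langle G,B(u)\rangle+\langle DG(u)B(u),u\rangle+O(E^{3/2})\\
&\ge\|G\|^2-CE(ZR)^{1/2}-CE^{3/2}.
\end{align*}

Put $\psi_0=\langle G,u\rangle/(1+E)$, so that $|\psi_0|\le CA$. Differentiating the denominator produces a term of size at most $C(E^{1/2}+X^{1/2})\le C(A+X)$. By \eqref{shell},
\[
\frac{\|u_1\|^2\|u_2\|^2}{1+E}=\|u_2\|^2-\frac{(1+\|u-u_1\|^2)\|u_2\|^2}{1+E}\ge Z-R-1-X.
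\]
With \eqref{G} and Young's inequality, this gives $\dr\psi_0\ge\frac1{40}Z-C(R+X+A)$. Thus a small absolute multiple $\psi$ of $\psi_0$ satisfies
\begin{equation}\label{dpsi}
\dr\psi\ge\beta Z-R-X-A,\qquad|\psi|\le A,
\end{equation}
with an absolute constant $\beta\in(0,1]$.

\emph{Step 4: Conclusion.} Let $\alpha=4/(4+\beta)<1$ and $2\lambda_0=2+\alpha\varrho'\kappa$. Choose $\gamma$ so large that $\alpha\varrho'<\varrho$. For small $\kappa$, \eqref{linrate} gives $\lambda_0<\Lambda_2$, and also $2\lambda_0\le2+\beta/2$. Again for small $\kappa$, \eqref{dZ}, \eqref{dX} and \eqref{dpsi} give
\[
\dr(Z+2X-2\psi)\le\varrho'\kappa E-(4+\beta)Z-5X+2A.
\]
Set $\mathcal W=E-\alpha(Z+2X-2\psi)$. Since $2\lambda_0\alpha\le2$ and $4\lambda_0\le5$,
\[
\dr\mathcal W\ge-2\lambda_0E+2Z+5\alpha X-2A\ge-2\lambda_0\mathcal W-6A.
\]
Hence $e^{2\lambda_0t}(\mathcal W+3A)$ is a local submartingale. It is bounded above on bounded time intervals, because $\mathcal W\le E+2A\le A^2+2A$. By Fatou's lemma, its expectation is at least its initial value $A^2+3A$. Using $\mathcal W\le E+2A$ once more gives \eqref{slow}.

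Finally, choose $t$ with $e^{2\lambda_0t}=A/10$. Then \eqref{slow} gives $\E\|u(t)\|^2\ge\frac12A^2e^{-2\lambda_0t}$. So $\E\,\Xi^2\ge\frac12e^{2(\lambda-\lambda_0)t}$, which is the stated bound.
\end{proof}

\appendix
\section{Local existence and a chain rule}

The following is the case of \cite[Theorem 3.3]{AV} with constant linear part and bilinear nonlinearity. In the notation of that paper, $\beta=3/4$ and $\rho=1$.

\begin{theorem}[Agresti and Veraar]\label{AV}
Let $X_1\subset X_0\subset X_1^*$ be a Gelfand triple of Hilbert spaces. Let $A_0:X_1\to X_1^*$ and $(B_k):X_1\to\ell^2(X_0)$ be bounded linear maps such that, for some $\vartheta>0$,
\[
\langle A_0y,y\rangle-\frac12\sum_k\|B_ky\|_{X_0}^2\ge\vartheta\|y\|_{X_1}^2-C\|y\|_{X_0}^2.
\]
Let $F$ be a bounded bilinear map on $[X_1^*,X_1]_{3/4}$ with values in $X_1^*$. Then for every $\Fc_0$-measurable initial value in $X_0$, the equation
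\[
dy+A_0y\,dt=F(y,y)\,dt+\sum_kB_ky\,dW^k
\]
has a unique maximal solution $(y,\sigma)$, with paths in $C([0,\sigma);X_0)\cap L^2_{\rm loc}([0,\sigma);X_1)$. Almost surely on $\{\sigma<\infty\}$,
\[
\sup_{t<\sigma}\|y(t)\|_{X_0}^2+\int_0^\sigma\|y\|_{X_1}^2=\infty.
\]
\end{theorem}

\begin{lemma}\label{chain}
Let $T$ be a finite stopping time. Let $g=(g_a)$ be a finite family of adapted processes that solve, weakly on $[0,T]$,
\[
dg_a=\Big(\nabla\cdot J_a+\frac12\sum_k\Lc_{b_k}^2g_a\Big)dt+\sum_k\Lc_{b_k}g_a\,dW^k,
\]
with $J$ progressively measurable. Assume that one of the following holds almost surely.
\begin{enumerate}
\item[(a)] $g\in C([0,T];L^2)$ and $\nabla g,J\in L^2_{t,x}$. The function $G$ is $C^2$ with bounded Hessian.
\item[(b)] $0\le g_a\in C([0,T];L^1)$ and $\nabla g/\sqrt w,\ J/\sqrt w\in L^2_{t,x}$, where $w=1+\sum_ag_a$. The function $G$ is $C^2$ near the closed positive orthant, and $DG(y)$ and $(1+|y|)D^2G(y)$ are bounded on that orthant.
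\end{enumerate}
Then, almost surely for all $s\le t\le T$,
\[
\int G(g(t))-\int G(g(s))=-\sum_{a,a'}\int_s^t\!\!\int\partial_{aa'}G(g)\,\nabla g_{a'}\cdot J_a.
\]
\end{lemma}

\begin{proof}
In case (a) put $w=1$. Let a superscript $\eps$ denote convolution with a non-negative mollifier, and sum over repeated indices. Apply It\^o's formula to $G(g^\eps(x))$, integrate in $x$, and integrate by parts:
\begin{align*}
d\int G(g^\eps)={}&-\int\partial_{aa'}G(g^\eps)\,\nabla g_{a'}^\eps\cdot J_a^\eps\,dt\\
&+\frac12\int\partial_{aa'}G(g^\eps)\Big[(\Lc_{b_k}g_a)^\eps(\Lc_{b_k}g_{a'})^\eps-\nabla g_{a'}^\eps\cdot(b_k\Lc_{b_k}g_a)^\eps\Big]dt\\
&+\int\partial_aG(g^\eps)(\Lc_{b_k}g_a)^\eps\,dW^k.
\end{align*}

Suppose that $h$ is Hilbert space valued and $h/\sqrt w\in L^2_{t,x}$. By the Cauchy--Schwarz inequality, $|h^\eps|^2/w^\eps\le(|h|^2/w)^\eps$. So $h^\eps/\sqrt{w^\eps}$ converges in measure to $h/\sqrt w$, and its $L^2_{t,x}$ norm does not exceed that of the limit. It therefore converges in $L^2_{t,x}$.

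This applies to $h=\nabla g$, $J$, $(\Lc_{b_k}g)_k$ and $\sum_kb_k\Lc_{b_k}g$. Moreover, $w^\eps D^2G(g^\eps)$ is bounded and converges in measure. Thus both drift terms pass to the limit, and the two products in the square bracket cancel there.

Finally, $\sqrt{w^\eps}DG(g^\eps)\to\sqrt w\,DG(g)$ in $L^2(\T^2)$ for each $t$, with a bound uniform in $t$ and $\eps$. So the stochastic integrand converges in $L^2(0,T;\ell^2)$ to $\int b_k\cdot\nabla(G(g))=0$. The stochastic integral therefore tends to zero in probability, uniformly in $t$.
\end{proof}

\end{document}
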